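\documentclass[11pt]{amsart}
\usepackage{amssymb,url,mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\baselineskip5.6mm

\title[Symmetric products of the line via sorted gaps]{Symmetric products of the line: \\ sorted gaps and collapsed intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kovalev's theorem that the nonempty subsets of the line with at most $n$ points,
under the Hausdorff metric, embed into a Euclidean space by a bi-Lipschitz map. The embedding is given by one formula,
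and a linear projection lowers its dimension to $2n$. We also give a direct proof that this space is an
absolute Lipschitz retract.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $X$ and an integer $n\ge 1$, the symmetric product $X^{(n)}$ consists of the subsets of $X$
that have between $1$ and $n$ elements. Distances in $X^{(n)}$ are measured by the Hausdorff metric $\dH$.
These spaces were introduced by Borsuk and Ulam~\cite{BU}, who asked if $[0,1]^{(n)}$ is homeomorphic to a subset of $\R^{n+1}$.

Bi-Lipschitz embeddings of $\R^{(n)}$ were studied by Borovikova, Ibragimov and Yousefi~\cite{BI,BIY}.
Kovalev~\cite[Theorem~1.1]{Ko15} proved that they exist for every $n$, with target $\R^m$, $m=2\lfloor (e-1)\,n!\rfloor$.
His proof, the only one we know of, is an induction on $n$. Each step splits off a line, identifies the remaining
factor with a metric cone, wraps the base of the cone around a circle, and controls the resulting planar sets through their projections onto
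$n$ lines. We replace all of this by a formula.

\begin{theorem}\label{embed} There is a bi-Lipschitz embedding of $\R^{(n)}$ into $\R^{n+(n-1)!}$.
\end{theorem}

Since $n+(n-1)!\le 2\,n!\le 2\lfloor (e-1)\,n!\rfloor$, this contains Kovalev's theorem. The idea is that
the minimum of a set and the sorted list of its gap lengths leave only $(n-1)!$ candidates for the set. We record this list together with the
distance from the set to each candidate. The lower bi-Lipschitz bound is then a single application of the triangle inequality.

The same argument works for subsets of $\R^d$. Moreover, the embedding is piecewise linear, which allows us to discard most of its dimensions.

\begin{theorem}\label{embed2} There is a bi-Lipschitz embedding of $(\R^d)^{(n)}$ into $\R^{2nd}$.
\end{theorem}

The dimension obtained in~\cite[Theorem~1.2]{Ko15} is $2(n+1)^{d-1}\lfloor (e-1)\,n!\rfloor$. It is at least $2nd$, because
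$(n+1)^{d-1}\ge d$ and $\lfloor (e-1)\,n!\rfloor\ge n$. For $d=1$ our bound $2n$ is linear in $n$, but it does not answer the question of Borsuk and Ulam.
As in~\cite{Ko15}, Theorem~\ref{embed2} and the isometry $x\mapsto\{x\}$ have the following consequence.

\begin{corollary}\label{embed3} Bi-Lipschitz embeddability into some Euclidean space holds either for both of the spaces $X$ and $X^{(n)}$ or for neither.
\end{corollary}

The other main result of~\cite{Ko15} concerns retractions. Recall that $X$ is an \emph{absolute Lipschitz retract} if
every metric space $Z\supset X$ admits a Lipschitz map $Z\to X$ whose restriction to $X$ is the identity.

\begin{theorem}\label{ALR} The space $\R^{(n)}$ is an absolute Lipschitz retract, and its image under any bi-Lipschitz
embedding into $\R^m$ is a Lipschitz retract of $\R^m$. More generally, if $X$ is an absolute Lipschitz retract, then so is $X^{(n)}$.
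\end{theorem}

Here only the proof is new. The case of the line is~\cite[Theorem~1.4]{Ko15}, where it is derived from the embedding, retractions
$\R^{(n)}\to\R^{(n-1)}$, an inductive proof of Lipschitz connectivity, and an extension theorem of Lang and Schlichenmaier~\cite{LS}.
The case $X=\R^d$ appears in~\cite{Ko16}. Kovalev recently proved the general statement~\cite{Ko26a} by encoding finite sets as sets of sign
vectors and establishing a reconstruction theorem for such data. Our retraction is a composition of two explicit maps: the first takes a union of balls,
and the second shrinks its components to points. It does not use the embedding or any extension theorem.
Its Lipschitz constant for the line, $14(2n+1)$, has the same order as the constant $6n-5$ of~\cite{Ko26a}, but is larger.

\section{Preliminaries: gaps of finite sets}

A map $F\colon X\to Y$ is a bi-Lipschitz embedding if it is injective and both $F$ and $F^{-1}\colon F(X)\to X$ are Lipschitz.
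Finite-dimensional spaces carry the maximum norm $\norm{\cdot}$ throughout; passing to the Euclidean norm changes only the constants.
For nonempty bounded sets,
\[
\dH(A,B)=\max\Bigl\{\sup_{a\in A}\dist(a,B),\ \sup_{b\in B}\dist(b,A)\Bigr\}.
\]
An $L$-Lipschitz map $X\to Y$ induces an $L$-Lipschitz map $X^{(n)}\to Y^{(n)}$ by taking images.

\begin{definition} A \emph{gap} of $A\in\R^{(n)}$ is a bounded component of $\R\setminus A$. Let
$\gamma_1(A)\ge\dots\ge\gamma_{n-1}(A)$ be the lengths of the gaps, followed by zeros if $A$ has fewer than $n$ points.
Put $\gamma_0(A)=\min A$ and
\[
\gamma=(\gamma_0,\gamma_1,\dots,\gamma_{n-1})\colon \R^{(n)}\to\R^n.
\]
\end{definition}

The gap lengths are the merge heights of single-linkage clustering, whose stability is well known;
see~\cite{CM} and~\cite[Lemma~2.2]{Ko26b}. On the line it can be seen directly.

\begin{lemma}\label{gaps} The map $\gamma$ is $2$-Lipschitz.
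\end{lemma}

\begin{proof} Let $\rho=\dH(A,B)$. Clearly $\abs{\min A-\min B}\le\rho$. For $k\ge 1$ it suffices, by symmetry, to show that
$\gamma_k(B)\ge\gamma_k(A)-2\rho$, and we may assume that the right side is positive.
Shorten each of the $k$ longest gaps of $A$ by $\rho$ at both ends. The resulting open intervals miss $B$.
Since $B$ has a point within $\rho$ of each endpoint of the original gaps, there are points of $B$ before the first of these intervals,
after the last, and between any two of them. Hence they lie in $k$ distinct gaps of $B$, each of length at least $\gamma_k(A)-2\rho$.
\end{proof}

\section{Bi-Lipschitz embeddings}

The next lemma turns a Lipschitz map into an embedding, provided that each point can be recovered from its image by one of
finitely many Lipschitz rules. The use of distances as extra coordinates goes back to Fr\'echet and is familiar from gluing arguments
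such as those of Lang and Plaut~\cite{LP}. Guo and Williams~\cite[\S8]{GW} lift embeddings through finite-to-one maps under different hypotheses.

\begin{lemma}\label{lift} Let $X$ be a metric space, and let $g\colon X\to\R^k$ and $s_1,\dots,s_N\colon\R^k\to X$ be Lipschitz maps.
Suppose that every $x\in X$ satisfies $x=s_j(g(x))$ for some $j$. Then
\[
F=(g,f_1,\dots,f_N),\qquad\text{where }\ f_j(x)=d_X\bigl(x,s_j(g(x))\bigr),
\]
is a bi-Lipschitz embedding of $X$ into $\R^{k+N}$.
\end{lemma}

\begin{proof} Being composed of Lipschitz maps, $F$ is Lipschitz. Let $L$ be a common Lipschitz constant of the maps $s_j$.
Given $x,y\in X$, choose $j$ with $x=s_j(g(x))$. Then $f_j(x)=0$, and so
\[
\begin{split}
d_X(x,y)&\le d_X\bigl(s_j(g(x)),s_j(g(y))\bigr)+f_j(y) \\
&\le L\norm{g(x)-g(y)}+\abs{f_j(x)-f_j(y)}\le (L+1)\norm{F(x)-F(y)}.
\end{split}
\]
This is the required lower bound.
\end{proof}

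\begin{proof}[Proof of Theorem~\ref{embed}] For each permutation $\pi$ of $\{1,\dots,n-1\}$ define a Lipschitz map $s_\pi\colon\R^n\to\R^{(n)}$ by
\[
s_\pi(t_0,\dots,t_{n-1})=\{t_0,\ t_0+t_{\pi(1)},\ \dots,\ t_0+t_{\pi(1)}+\dots+t_{\pi(n-1)}\}.
\]
List the points of $A\in\R^{(n)}$ as $a_1\le\dots\le a_n$, with repetitions if needed. The differences $a_{j+1}-a_j$ are
the numbers $\gamma_1(A),\dots,\gamma_{n-1}(A)$ in some order, so $A=s_\pi(\gamma(A))$ for some $\pi$. By Lemmas~\ref{gaps} and~\ref{lift},
\[
A\mapsto\Bigl(\gamma(A),\ \bigl(\dH(A,s_\pi(\gamma(A)))\bigr)_\pi\Bigr)\in\R^{n+(n-1)!}
\]
is a bi-Lipschitz embedding.
\end{proof}

The next proof ends with a generic linear projection. We borrow this step from Balan, Haghani and Singh~\cite{BHS}, who used it
to embed unordered $n$-tuples of points of $\R^d$ into $\R^{2nd}$. In their setting multiplicities are retained and one sorts the coordinates
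themselves, as in Almgren's embedding (see~\cite{DLS}). For sets, the $k$th smallest element is not a continuous function in general, which is why we sort gaps instead.

\begin{proof}[Proof of Theorem~\ref{embed2}] Let $A_1,\dots,A_d\in\R^{(n)}$ be the coordinate projections of $A\in(\R^d)^{(n)}$.
By Lemma~\ref{gaps}, the map $g(A)=(\gamma(A_1),\dots,\gamma(A_d))\in\R^{nd}$ is Lipschitz. Every element of $A_i$ is a sum of some entries
of $\gamma(A_i)$. Therefore $A=s(g(A))$ for one of the finitely many Lipschitz maps
\[
s(t)=\{T_1t,\dots,T_nt\},
\]
where $T_1,\dots,T_n$ are $d\times nd$ matrices of zeros and ones. Lemma~\ref{lift} gives a bi-Lipschitz embedding $F$ of $(\R^d)^{(n)}$ into some $\R^M$.

Write $A=\{x_1,\dots,x_n\}$ and $x=(x_1,\dots,x_n)\in\R^{nd}$. Each entry of $g(A)$ is a coordinate of $x$ or a difference of two such coordinates.
Since we use the maximum norm, each remaining entry of $F(A)$ is, up to sign, a coordinate of one of the vectors $x_j-T_k\,g(A)$.
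Thus $F(A)=\Lambda x$, where $\Lambda$ is taken from a fixed finite list of linear maps $\R^{nd}\to\R^M$.
It follows that all differences $F(A)-F(B)$ lie in a finite union of linear subspaces $W_i\subset\R^M$ of dimension at most $2nd$.

The linear maps $\R^M\to\R^{2nd}$ that fail to be injective on $W_i$ form a proper algebraic set. Hence some linear map $P\colon\R^M\to\R^{2nd}$ is injective on
every $W_i$, and there is $c>0$ such that $\norm{Pv}\ge c\norm{v}$ for all $v\in\bigcup_i W_i$. Consequently, $P\circ F$ is a bi-Lipschitz embedding.
\end{proof}

\section{Lipschitz retractions}

In this section $V=\ell^\infty(I)$ is the space of bounded real functions on a nonempty set $I$, with the supremum norm.
For the statements about the line it is enough to take $V=\R$. Let $\CC_n$ be the family of nonempty bounded subsets of $V$ with at most $n$ connected
components. It contains $V^{(n)}$, and $\dH$ is a pseudometric on it. We first extend Lipschitz maps by allowing values in $\CC_n$,
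and then retract $\CC_n$ onto $V^{(n)}$.

The extension is a set-valued relative of McShane's formula~\cite{Mc}. Unions of the values at nearby points also occur in Isbell's construction
for convex sets, for which see~\cite[\S2]{Ko26c}. For a finite set $A\subset V$ and $r\in\R$, let $N(A,r)=\{x\in V\colon\dist(x,A)\le r\}$.
This is a union of closed balls if $r\ge0$, and is empty otherwise. Moving along a segment toward a nearest point of $A$, we see that
\begin{equation}\label{segment}
\dist(x,A)\le r+\eta\quad\Longrightarrow\quad\dist(x,N(A,r))\le\eta\qquad(r,\eta\ge0).
\end{equation}

\begin{lemma}\label{thicken} Let $S$ be a nonempty closed subset of a metric space $Z$. Every $1$-Lipschitz map $f\colon S\to V^{(n)}$
extends to a $14$-Lipschitz map $K\colon Z\to\CC_n$.
\end{lemma}

\begin{proof} For $z\in Z$ and $s\in S$ let $\delta(z)=\dist(z,S)$ and $r_z(s)=12\,\delta(z)-2\,d_Z(z,s)$. Define
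\[
K(z)=\bigcup_{s\in S}N\bigl(f(s),r_z(s)\bigr).
\]
If $z\in S$, then only $s=z$ contributes to the union, and $K(z)=f(z)$.

For each $z\in Z$ choose $s_z\in S$ with $d_Z(z,s_z)\le2\delta(z)$, which is possible because $S$ is closed. Since $r_z(s_z)\ge8\delta(z)$, we have
\begin{equation}\label{core}
U(z):=N\bigl(f(s_z),8\delta(z)\bigr)\subset K(z).
\end{equation}
Also, for every $s\in S$,
\begin{equation}\label{near}
\dH(f(s),f(s_z))\le d_Z(z,s)+2\delta(z)=8\delta(z)-\tfrac12r_z(s).
\end{equation}
By~\eqref{near}, every ball in the definition of $K(z)$ has its center in $U(z)$, and its radius is at most $12\delta(z)$.
As $U(z)$ is a union of at most $n$ balls and lies in $K(z)$, it follows that $K(z)\in\CC_n$.

Now take $z,w\in Z$ and $x\in K(z)$, and let $\eta=14\,d_Z(z,w)$. For some $s\in S$,
\[
\dist(x,f(s))\le r_z(s)\le r_w(s)+\eta.
\]
If $r_w(s)\ge0$, then $\dist(x,K(w))\le\eta$ by~\eqref{segment}. If $r_w(s)<0$, we add~\eqref{near}, with $w$ in place of $z$, to obtain
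\[
\dist(x,f(s_w))\le8\delta(w)+\tfrac12r_w(s)+\eta\le8\delta(w)+\eta.
\]
Then $\dist(x,K(w))\le\eta$ by~\eqref{segment} and~\eqref{core}. Exchanging $z$ and $w$ gives $\dH(K(z),K(w))\le\eta$.
\end{proof}

To shrink the components to points, we cut the set out of each coordinate axis and close up the holes. Related contractions of finite sets appear
in~\cite[Lemma~4.2]{Ko15} for the line and in~\cite[\S2]{Ko26b} for $\ell^\infty$.

\begin{lemma}\label{collapse} There is a $(2n+1)$-Lipschitz map $\Phi\colon\CC_n\to V^{(n)}$ such that $\Phi(A)=A$ for all $A\in V^{(n)}$.
\end{lemma}

\begin{proof} Let $E\in\CC_n$. Each coordinate projection $E_i=\{x_i\colon x\in E\}$ is a union of at most $n$ intervals, possibly degenerate.
Writing $\mu$ for the Lebesgue measure, define
\[
\varphi_E(x)_i=x_i-\mu\bigl(E_i\cap(-\infty,x_i]\bigr),\qquad x\in V,\ i\in I.
\]
Since $\mu(E_i)\le\diam E$, this is a map $V\to V$. Its $i$th coordinate is a $1$-Lipschitz function of $x_i$ that is constant on every interval contained in $E_i$.
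Hence $\varphi_E$ is $1$-Lipschitz and is constant on each component of $E$. Thus $\Phi(E):=\varphi_E(E)$ belongs to $V^{(n)}$.
If $E$ is finite, then $\varphi_E$ is the identity and $\Phi(E)=E$.

Let $E,E'\in\CC_n$ and $\rho>\dH(E,E')$. The set $E_i'$ lies in the $\rho$-neighborhood of $E_i$, which is a union of at most $n$ intervals. Therefore
$\mu(E_i'\setminus E_i)\le2n\rho$, and likewise $\mu(E_i\setminus E_i')\le2n\rho$. It follows that $\norm{\varphi_E(y)-\varphi_{E'}(y)}\le2n\rho$ for all $y\in V$. So
\[
\norm{\varphi_E(x)-\varphi_{E'}(y)}\le(2n+1)\rho\qquad\text{whenever }\ \norm{x-y}\le\rho.
\]
Every point of either set $E$, $E'$ is within $\rho$ of a point of the other, hence $\dH(\Phi(E),\Phi(E'))\le(2n+1)\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ALR}] By Lemmas~\ref{thicken} and~\ref{collapse}, every $1$-Lipschitz map from a nonempty closed set $S\subset Z$ into $V^{(n)}$
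has the $14(2n+1)$-Lipschitz extension $\Phi\circ K\colon Z\to V^{(n)}$. After rescaling the metric of $Z$, this applies to all Lipschitz maps.
Note also that $X^{(n)}$ is complete whenever $X$ is: a Cauchy sequence in $X^{(n)}$ converges to a nonempty closed set~\cite[\S7.3]{BBI}, and the limit cannot
contain $n+1$ distinct points.

Take $V=\R$. If $Z\supset\R^{(n)}$, then $\R^{(n)}$ is closed in $Z$, and an extension of the identity map of $\R^{(n)}$ is the desired retraction.
If $F\colon\R^{(n)}\to\R^m$ is a bi-Lipschitz embedding, then its image is closed, so $F^{-1}$ has a Lipschitz extension $G\colon\R^m\to\R^{(n)}$.
The map $F\circ G$ retracts $\R^m$ onto the image of $F$.

Finally, let $X$ be an absolute Lipschitz retract. Embed it isometrically into some $V=\ell^\infty(I)$ and choose a Lipschitz retraction $p\colon V\to X$.
Being closed in $V$, the space $X$ is complete. Given $Z\supset X^{(n)}$, extend the inclusion $X^{(n)}\to V^{(n)}$ to a Lipschitz map $G\colon Z\to V^{(n)}$.
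Then $z\mapsto p(G(z))$ is a Lipschitz retraction of $Z$ onto $X^{(n)}$.
\end{proof}

\end{document}
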